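\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\fN}{{\mathfrak N}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Zp}{{\mathbb Z}_p}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\ind}{{\rm ind}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\hgt}{{\rm ht}}

\begin{document}

\begin{center}{\bf On the freeness of the universal spherical Hecke module for $p$-small weights}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a split connected reductive group over ${\mathbb Q}_p$ with connected center, let $K$ be a hyperspecial subgroup, and let $V$ be a representation of $K$ whose highest weight lies in the closed bottom $p$-alcove. Gro\ss e-Kl\"onne proved that the specializations of $\ind_K^GV$ along characters of the spherical Hecke algebra are free and admit Koszul resolutions. We give a short proof under the same hypotheses. The length function of the extended affine Weyl group reduces the theorem to the freeness of one graded module. This follows from a bound on the weights in Lie algebra cohomology, which we obtain from the representation theory of ${\rm SL}_2$. Neither Kostant's theorem nor the linkage principle is used, and no prime needs separate treatment.
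\end{abstract}

{\it AMS 2020} Mathematics subject classification: 22E50, 20C08, 17B56

\tableofcontents

\section{Introduction}

Let ${\bf G}$ be a split connected reductive group over $\Zp$ with connected center. Put $G={\bf G}({\mathbb Q}_p)$ and $K={\bf G}(\Zp)$, and let $Z$ be the center of $G$. Fix a split maximal torus ${\bf T}$ and a Borel subgroup ${\bf TN}$, and put $\fN={\bf N}(\Zp)$. Let $\Phi^+$ be the set of roots in ${\bf N}$, with half sum $\rho$ and simple roots $\alpha_1,\ldots,\alpha_r$, and let $W$ be the Weyl group. Let ${\mathcal G}$ be the simply connected cover of the derived group of ${\bf G}$. We write $L(\mu)$ for its simple rational module of highest weight $\mu$ in characteristic $p$.\\

{\bf (1) The result.} We consider a ring $R$, an $R[K]$-module $V$ and a $p$-restricted weight $\mu$ of one of three kinds.

(i) $R$ is a discrete valuation ring of residue characteristic $p$, $V$ is free of rank one, and $\mu=0$.

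(ii) $R=\overline{\mathbb F}_p$, and $V$ is smooth and irreducible, with restriction $L(\mu)$ to ${\mathcal G}(\Fp)$.

(iii) $R=\Zp$, and $V$ is a ${\bf G}$-stable lattice in an irreducible rational representation, with $V\otimes\overline{\mathbb F}_p\cong L(\mu)$ as ${\mathcal G}$-modules.

Let $\fH={\rm End}_{R[G]}(\ind_K^GV)$, and let $\fH_Z$ be the subalgebra generated by the action of $Z$. Then $\fH$ is a polynomial ring over $\fH_Z$ in the standard operators $T_1,\ldots,T_r$ recalled in section \ref{univ}. Fix an $R$-algebra homomorphism $\theta:\fH_Z\to R$ and let $Z$ act on $V$ through $\theta$. Put
$$\cV=\ind_K^GV\otimes_{\fH_Z,\theta}R=\ind_{KZ}^GV.$$
For a commutative $R$-algebra $B$ and an $R$-algebra homomorphism $\chi:\fH\to B$ extending $\theta$, put $M_\chi(V)=\ind_K^GV\otimes_{\fH,\chi}B$. The operators $T_j-\chi(T_j)$ on $\cV_B=\cV\otimes_RB$ define an augmented Koszul complex
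\begin{gather}0\to\cV_B\otimes\bigwedge^r{\mathbb Z}^r\to\ldots\to\cV_B\otimes\bigwedge^1{\mathbb Z}^r\to\cV_B\to M_\chi(V)\to0.\label{kos}\end{gather}

\begin{satz}\label{main} Assume that
\begin{gather}\langle\mu+\rho,\check\beta\rangle\le p\quad\mbox{ for all }\beta\in\Phi^+.\label{small}\end{gather}
Then $\cV$ is a free $R[T_1,\ldots,T_r]$-module. For all $B$ and $\chi$ as above, $M_\chi(V)$ is a free $B$-module and (\ref{kos}) is a $G$-equivariant resolution of it.
\end{satz}

In case (i), condition (\ref{small}) says that $p\ge h-1$ for the Coxeter number $h$ of each irreducible component of the root system. Thus Theorem \ref{main} is the main theorem of Gro\ss e-Kl\"onne, \cite{gk} Theorem 1.1 (= Theorem 8.2).\\

{\bf (2) The methods.} The only earlier proof known to us is that of \cite{gk}, and we keep its plan: filter $\cV$, and test the leading terms of the $T_j$ against the cohomology of the pro-$p$-group $\fN$. We replace each of its three main steps.

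(2a) {\it The filtration.} In \cite{gk} the Koszul complex is filtered by Euclidean distance from a generic point of an apartment, using vertex coefficient systems. We filter $\cV$ itself, by length. The graded module is then a finite direct sum of copies of one module $\cM$ (section \ref{cone}).

(2b) {\it Lie algebra cohomology.} In \cite{gk} the characteristic $p$ version of Kostant's theorem is quoted from Polo and Tilouine \cite{pt}. We need only that a weight of $H^q({\rm Lie}\,{\bf N},L(\mu))$ differs from $\mu$ by a combination of at most $q$ simple roots. We prove this directly, one simple reflection at a time (section \ref{lie}).

(2c) {\it Group cohomology.} In \cite{gk} the groups $H^q(\fN,L(\mu))$ and the Hecke operators on them are determined explicitly. This involves restriction to subgroups indexed by $W$, Levi subgroups, excellent primes and a separate computation for $p=2$. We compute none of these groups. A filtration of the cochains shows that one operator on them is locally nilpotent (section \ref{group}), and this suffices (section \ref{free}).\\

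{\bf (3) Earlier work.} Freeness was proved by filtration arguments for ${\rm GL}_2$ in \cite{bl}, for ${\rm PGL}_3$ with trivial coefficients in \cite{bo}, and for $U(2,1)$ in \cite{xu}. Lemma \ref{min} is the known factorization of minimal coset representatives through restricted elements, cf.\ \cite{ar}. Section \ref{lie} is modelled on Demazure's proof of Bott's theorem \cite{dem} and its version for the bottom alcove, \cite{jan} II.5. In characteristic zero, the reflection symmetry of Lemma \ref{refl} is used by Sawin and Whitehead (\cite{sw} Proposition 6.13) to recover Kostant's theorem for trivial coefficients. Lemma \ref{grad} is a variant of Quillen's theorem \cite{qui}. Filtered group rings are also the means by which the cohomology of $\fN$ is studied in \cite{fp}, \cite{pt}, \cite{gk}, \cite{ron} and \cite{kp}.

None of these results is assumed below. Apart from textbook facts we quote only the structure of $\fH$, which is needed to state the theorem, and the Bruhat decomposition of \cite{im}.

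\section{The universal module}
\label{univ}

As the center is connected, we can fix cocharacters $\omega_1,\ldots,\omega_r$ of ${\bf T}$ with $\langle\alpha_i,\omega_j\rangle=\delta_{ij}$. Put $P=\bigoplus_j{\mathbb Z}\omega_j$ and $P_+=\bigoplus_j{\mathbb Z}_{\ge0}\omega_j$. For $\lambda\in P$ put $t_\lambda=\lambda(p)$ and $|\lambda|=\langle2\rho,\lambda\rangle$. For $\lambda\in P_+$, conjugation $\varphi_\lambda(n)=t_\lambda nt_\lambda^{-1}$ is an injective endomorphism of $\fN$ with open image. On the root subgroups it is given by
$$\varphi_\lambda(x_\alpha(a))=x_\alpha(p^{\langle\alpha,\lambda\rangle}a).$$
We abbreviate $t_j=t_{\omega_j}$ and $\varphi_j=\varphi_{\omega_j}$.

Elements of $\ind_K^GV$ are compactly supported functions $f:G\to V$ with $f(g\kappa)=\kappa^{-1}f(g)$ for $\kappa\in K$, and $G$ acts by left translation. Let $[g,v]$ be the function supported on $gK$ with value $v$ at $g$. We use the same notation in $\cV$, with $KZ$ in place of $K$.

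Let $\xi_j\in{\rm End}_R(V)$ act as $p^{n_j}$ on the weight space of weight $\mu-\sum_in_i\alpha_i$. In case (i) this means $\xi_j=1$. The standard operator $T_j$ is the $G$-endomorphism with
\begin{gather}T_j[1,v]=\sum_{\kappa\in K/(K\cap t_jKt_j^{-1})}[\kappa t_j,\xi_j\kappa^{-1}v].\label{hecke}\end{gather}
That (\ref{hecke}) is well defined means $\xi_j\kappa=(t_j^{-1}\kappa t_j)\xi_j$ for $\kappa\in K\cap t_jKt_j^{-1}$. For cases (ii) and (iii) see \cite{her}. In case (i) it is part of the setting, as it is in \cite{gk}. In particular
\begin{gather}\xi_j\,\varphi_j(n)=n\,\xi_j\quad\mbox{ on }V,\mbox{ for all }n\in\fN.\label{inter}\end{gather}
The Satake isomorphism (\cite{st} section 3, \cite{her} Theorem 1.2 and Proposition 2.10, \cite{hv}) shows that $\fH$ is the commutative polynomial ring $\fH_Z[T_1,\ldots,T_r]$. Hence $M_\chi(V)=\cV\otimes_{R[T_1,\ldots,T_r],\chi}B$.\\

{\it Remark:} These are the operators of \cite{gk}, where the opposite system of positive roots is used; this does not affect (\ref{small}). Indeed, consider case (ii), and let $U_j$, $U_j^-$ be the groups of $\Fp$-points of the unipotent radicals of the maximal standard parabolic omitting $\alpha_j$ and of its opposite. By \cite{her} Lemma 2.5, $V^{U_j}$ is irreducible under the Levi subgroup, so it equals its submodule $\xi_jV$. As $\xi_j$ is a $U_j^-$-invariant projector, it is the usual map $V\to V_{U_j^-}\cong V^{U_j}\subset V$. In case (iii), $\xi_j$ is the natural lift of that map.\\

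Let $k$ be the residue field of $R$ (so $k=R$ in case (ii)) and put $L=V\otimes_R\overline k$. In case (i), formula (\ref{inter}) shows that $x_\alpha((p^{\langle\alpha,\omega_j\rangle}-1)a)$ acts trivially for all $\alpha\in\Phi^+$, $a\in\Zp$ and $j$, so $\fN$ acts trivially. Thus in all three cases $L=L(\mu)$ as an $\fN$-module, and $\xi_j$ acts on $L$ as the projector onto the weights $\eta$ for which $\alpha_j$ does not occur in $\mu-\eta$. From now on the three cases are treated together.

\section{The graded module $\cM$}
\label{cone}

For $\lambda\in P_+$ let $\cM_\lambda\subset\cV$ consist of the functions supported on $\fN t_\lambda KZ$. Sending $f$ to the function $n\mapsto f(nt_\lambda)$, we identify
\begin{gather}\cM_\lambda=\{f:\fN\to V\,|\,f(n\varphi_\lambda(m))=m^{-1}f(n)\mbox{ for }m,n\in\fN\}.\label{induced}\end{gather}
This is a free $R$-module of finite rank. By (\ref{inter}), $f\mapsto\xi_j\circ f$ is an $\fN$-equivariant map $S_j:\cM_\lambda\to\cM_{\lambda+\omega_j}$. Explicitly,
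\begin{gather}S_j[nt_\lambda,v]=nt_\lambda\sum_{m\in\fN/\varphi_j(\fN)}[mt_j,\xi_jm^{-1}v]\quad\quad(n\in\fN,\ v\in V).\label{lead}\end{gather}
The $S_j$ commute, so $\cM=\bigoplus_{\lambda\in P_+}\cM_\lambda$ is a graded $R[S_1,\ldots,S_r]$-module.

Let $I$ be the product of $Z$ with the preimage of ${\bf TN}(\Fp)$ in $K$. The Iwahori factorization gives $It_\lambda KZ=\fN t_\lambda KZ$ for $\lambda\in P_+$. The extended affine Weyl group $\widetilde W$ of the adjoint group $G/Z$ consists of the $wt_\nu$ with $w\in W$, $\nu\in P$. Put $\epsilon_w(\alpha)=1$ if $w\alpha<0$ and $\epsilon_w(\alpha)=0$ otherwise. The length function of $\widetilde W$ is
\begin{gather}\ell(wt_\nu)=\sum_{\alpha\in\Phi^+}|\langle\alpha,\nu\rangle-\epsilon_w(\alpha)|.\label{length}\end{gather}
Call $x\in\widetilde W$ {\it minimal} if $\ell(xs)>\ell(x)$ for all simple reflections $s\in W$. Each coset $xW$ contains exactly one minimal element, which is its shortest element. We use the following standard properties of the Bruhat decomposition \cite{im}.

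(B1) $G$ is the disjoint union of the $IxKZ$ with $x$ minimal, and for such $x$ the map $IxI/I\to IxKZ/KZ$ is bijective. The set $Kt_\nu KZ$ is the union of the $IxKZ$ with $x\in Wt_\nu W$.

(B2) $IxIyI$ is a union of sets $IzI$ with $\ell(z)\le\ell(x)+\ell(y)$. If $\ell(xy)=\ell(x)+\ell(y)$, then $IxyI=\coprod_{g\in IxI/I}gIyI$.

\begin{lem}\label{min} Put $\nu(w)=\sum_j\epsilon_w(\alpha_j)\omega_j$. The element $wt_\nu$ is minimal if and only if $\nu\in\nu(w)+P_+$. In this case $\ell(wt_\nu)=|\nu|-\ell(w)$.
\end{lem}

{\sc Proof:} Right multiplication by $s_{\alpha_j}$ permutes the summands of (\ref{length}) with $\alpha\ne\alpha_j$. It changes the remaining one from $|m|$ to $|m+1|$, where $m=\langle\alpha_j,\nu-\nu(w)\rangle$. This gives the first claim. A positive root made negative by $w$ involves a simple root made negative by $w$. So for $\nu\in\nu(w)+P_+$ the absolute values in (\ref{length}) may be dropped.\hfill$\Box$

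\begin{pro}\label{reduce} If $\cM$ has a homogeneous basis over $R[S_1,\ldots,S_r]$, then $\cV$ is free over $R[T_1,\ldots,T_r]$.
\end{pro}

{\sc Proof:} {\it Step 1:} Put $y_w=wt_{\nu(w)}$. By Lemma \ref{min}, the minimal elements are the $y_wt_\lambda$ for $(w,\lambda)\in W\times P_+$, each occurring once, and $\ell(y_wt_\lambda)=\ell(y_w)+\ell(t_\lambda)$ with $\ell(t_\lambda)=|\lambda|$. Let $\Sigma$ be a set of representatives for $\coprod_wIy_wI/I$, and put $\ell(g)=\ell(y_w)$ for $g\in Iy_wI$. By (B1) and (B2),
$$\cV=\bigoplus_{g\in\Sigma}\bigoplus_{\lambda\in P_+}g\cM_\lambda.$$
Give $g\cM_\lambda$ the degree $\ell(g)+|\lambda|$, and let $\cV_d$ be the sum of the summands of degree at most $d$. It consists of the functions supported on $\bigcup_{\ell(x)\le d}IxKZ$. By (B2), elements of $IxI$ map $\cV_d$ into $\cV_{d+\ell(x)}$.

{\it Step 2:} The minimal elements of $Wt_jW$ have the form $wt_j$, of length $|\omega_j|-\ell(w)$. So (\ref{hecke}) and (\ref{lead}) give $T_j[1,v]-S_j[1,v]\in\cV_{|\omega_j|-1}$. Translating by $nt_\lambda$ and then by $g\in\Sigma$, we obtain
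$$T_j(gf)\equiv gS_jf\quad\mbox{ modulo }\cV_{\ell(g)+|\lambda+\omega_j|-1}\quad\quad(f\in\cM_\lambda).$$
Let $f$ run through a homogeneous basis of $\cM$, let $g$ run through $\Sigma$, and let $T^a$ run through the monomials in the $T_j$. The elements $T^a(gf)$ have leading terms $gS^af$, and these form an $R$-basis of $\gr\cV$. Hence the $T^a(gf)$ form an $R$-basis of $\cV$.\hfill$\Box$

\section{Weights in the cohomology of $\fn$}
\label{lie}

From now on we assume (\ref{small}). Let $\fn=\bigoplus_{\beta\in\Phi^+}\Fp e_\beta$ be the Lie algebra of ${\bf N}_{\Fp}$, where $e_\beta$ is the derivative of $x_\beta$. Its cohomology $H^\bullet(\fn,L)$ is computed by ${\rm Hom}(\bigwedge^\bullet\fn,L)$ and is graded by the weights of ${\mathcal G}$. Put $h^q(\nu)=\dim H^q(\fn,L)_\nu$ and $w\cdot\nu=w(\nu+\rho)-\rho$.

Let $\alpha$ be a simple root, with reflection $s$, and let $\fu=\bigoplus_{\beta\ne\alpha}\Fp e_\beta$, an ideal of $\fn$. The Levi subgroup of ${\mathcal G}$ with roots $\pm\alpha$ acts rationally on the complex ${\rm Hom}(\bigwedge^\bullet\fu,L)$, hence on $Y^q=H^q(\fu,L)$. In particular the characters of these modules are $s$-invariant.

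\begin{lem}\label{bound} Every weight $\nu$ of ${\rm Hom}(\bigwedge^\bullet\fu,L)$ satisfies $|\langle\nu,\check\alpha\rangle|\le p-1$.
\end{lem}

{\sc Proof:} We have $\nu+\rho=\eta+\frac12\sum_{\beta\in\Phi^+}\pm\beta$ for a weight $\eta$ of $L$ and suitable signs. Let $\check\gamma$ be the dominant coroot in $W\check\alpha$. Then $\langle\eta,\check\alpha\rangle\le\langle\mu,\check\gamma\rangle$, and
$$\sum_{\beta\in\Phi^+}|\langle\beta,\check\alpha\rangle|=\sum_{\beta\in\Phi^+}|\langle\beta,\check\gamma\rangle|=\langle2\rho,\check\gamma\rangle.$$
Hence $\langle\nu,\check\alpha\rangle+1\le\langle\mu+\rho,\check\gamma\rangle\le p$. The lower bound follows by applying $s$.\hfill$\Box$

\begin{lem}\label{refl} If $\langle\nu+\rho,\check\alpha\rangle\ge0$, then $h^q(\nu)=h^{q+1}(s\cdot\nu)$ for all $q\in{\mathbb Z}$.
\end{lem}

{\sc Proof:} By Lemma \ref{bound}, each composition factor of $Y^q$ restricts to ${\rm SL}_2$ as ${\rm Sym}^m(\overline k^2)$ with $m\le p-1$. In such a module $e_\alpha$ maps each weight line except the highest onto the next one. Therefore, for any weight $\eta$, the map $e_\alpha:Y^q_\eta\to Y^q_{\eta+\alpha}$ is surjective if $\langle\eta+\rho,\check\alpha\rangle\ge0$ and injective if $\langle\eta+\rho,\check\alpha\rangle\le0$. Indeed, this holds for the composition factors and passes to extensions.

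As $\fu$ has codimension one in $\fn$, restriction of cochains gives the exact sequence
$$\ldots\longrightarrow H^q(\fn,L)_\eta\longrightarrow Y^q_\eta\stackrel{e_\alpha}{\longrightarrow}Y^q_{\eta+\alpha}\longrightarrow H^{q+1}(\fn,L)_\eta\longrightarrow\ldots.$$
Taking $\eta=\nu$, and then $\eta=s\cdot\nu=s(\nu+\alpha)$, we find
$$h^q(\nu)=\dim Y^q_\nu-\dim Y^q_{\nu+\alpha},\quad\quad h^{q+1}(s\cdot\nu)=\dim Y^q_{s\nu}-\dim Y^q_{s(\nu+\alpha)}.$$
These agree by $s$-invariance.\hfill$\Box$

\begin{pro}\label{support} If $h^q(\nu)\ne0$, then at most $q$ simple roots occur in $\mu-\nu$.
\end{pro}

{\sc Proof:} We use induction on $q$. By Lemma \ref{bound} and $W$-invariance, $|\langle\eta,\check\beta\rangle|\le p-1$ for all weights $\eta$ of $L$ and all roots $\beta$. So the divided powers of $e_\beta$ of order at least $p$ vanish on $L$, and $x_\beta(a)$ acts as $\sum_{i<p}a^ie_\beta^i/i!$ (\cite{jan} II.1.19). Hence $L^\fn=L^{\bf N}=L_\mu$, which settles the case $q=0$.

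Let $q>0$. Suppose that $\nu+\rho$ is dominant. Then Lemma \ref{refl} applies at each step of a reduced expression of the longest element $w_0\in W$, and gives $h^{q+\ell(w_0)}(w_0\cdot\nu)\ne0$. This is impossible because $\dim\fn=\ell(w_0)$. So $\langle\nu+\rho,\check\alpha\rangle<0$ for some simple root $\alpha$. Lemma \ref{refl}, applied to $s\cdot\nu$, gives $h^{q-1}(s\cdot\nu)\ne0$. Since $\nu-s\cdot\nu\in{\mathbb Z}\alpha$, the claim follows by induction.\hfill$\Box$

\section{The operators $\tau_j$ on the cohomology of $\fN$}
\label{group}

Let $\Lambda=\Fp[[\fN]]$ and put $z_\alpha=x_\alpha(1)-1$ for $\alpha\in\Phi^+$. Call $z_{\beta_1}\cdots z_{\beta_m}$ a {\it word} of height $\sum_i\hgt(\beta_i)$. Let $F^d\subset\Lambda$ be the closed span of the words of height at least $d$. Clearly $F^dF^{d'}\subset F^{d+d'}$.

\begin{lem}\label{grad} The $F^d$ form a basis of open neighbourhoods of $0$ in $\Lambda=F^0$, and $e_\alpha\mapsto z_\alpha$ defines an isomorphism $U(\fn)\cong\gr\Lambda$.
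\end{lem}

{\sc Proof:} Fix an ordering of $\Phi^+$. The product of the $x_\alpha$ is a homeomorphism $\Zp^{\Phi^+}\to\fN$. So each element of $\Lambda$ is in a unique way a convergent linear combination of ordered words $\prod_\alpha z_\alpha^{n_\alpha}$. Thus $F^0=\Lambda$. The finitely many words of height $d$ span $F^d/F^{d+1}$, so the $F^d$ are open. They tend to $0$ because the powers of the augmentation ideal do.

We have $x_\gamma(a)=(1+z_\gamma)^a\equiv1+az_\gamma$ modulo $F^{\hgt(\gamma)+1}$. Write $[e_\alpha,e_\beta]=ce_{\alpha+\beta}$. Chevalley's commutator formula then gives
$$z_\alpha z_\beta-z_\beta z_\alpha\equiv cz_{\alpha+\beta}\quad\mbox{ modulo }F^{\hgt(\alpha)+\hgt(\beta)+1},$$
with right hand side $0$ if $\alpha+\beta$ is not a root. We get a surjection $U(\fn)\to\gr\Lambda$. By Poincar\'e--Birkhoff--Witt, the ordered words of height $d$ therefore span $F^d/F^{d+1}$, for every $d$. By successive approximation, each element of $F^{d+1}$ is a convergent combination of ordered words of height greater than $d$. Uniqueness of the expansion shows that the ordered words of height $d$ are independent modulo $F^{d+1}$. So the surjection is injective.\hfill$\Box$\\

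Let $C^\bullet$ be the complex of continuous inhomogeneous cochains of $\fN$ with values in $L$. By (\ref{inter}), the formula
$$(\tau_jc)(n_1,\ldots,n_q)=\xi_j\,c(\varphi_j(n_1),\ldots,\varphi_j(n_q))$$
defines commuting endomorphisms $\tau_1,\ldots,\tau_r$ of $C^\bullet$.

\begin{pro}\label{nilp} Let $D\subset\{1,\ldots,r\}$. The operator $\pi=\prod_{j\in D}(1-\tau_j)$ is locally nilpotent on $H^q(\fN,L)$ for all $q<|D|$.
\end{pro}

{\sc Proof:} {\it Step 1:} Put $L_\eta$ in degree $-\hgt(\mu-\eta)\le0$, and let $L^m$ be the sum of the weight spaces of degree at least $m$. On $L$, the element $z_\alpha$ acts as $e_\alpha$ plus terms which raise weights by higher multiples of $\alpha$. So $F^dL^m\subset L^{d+m}$, and $\gr L=L$ as a $U(\fn)$-module.

View $c\in C^q$ as a continuous $\Fp$-multilinear map $\Lambda^{\times q}\to L$. Let $C^q_d$ consist of the $c$ with
$$c(F^{m_1},\ldots,F^{m_q})\subset L^{m_1+\ldots+m_q-d}\quad\mbox{ for all }m_1,\ldots,m_q\ge0.$$
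The $C^\bullet_d$ form an increasing exhaustive filtration by subcomplexes, with $C^\bullet_{-1}=0$. By Lemma \ref{grad}, $C^q_d/C^q_{d-1}$ is the space of maps $U(\fn)^{\otimes q}\to L$ which are homogeneous of degree $-d$. So $\gr C^\bullet$ is the graded bar complex of $U(\fn)$ with values in $L$. Its cohomology is $H^\bullet(\fn,L)$, compatibly with weights, because the bar and Chevalley--Eilenberg resolutions of $\Fp$ are both free resolutions graded by the root lattice.

{\it Step 2:} In characteristic $p$ we have $\varphi_j(z_\alpha)=z_\alpha^{p^{\langle\alpha,\omega_j\rangle}}$. So $\varphi_j$ fixes the words in which $\alpha_j$ does not occur, and strictly raises the height of all others. Hence $\tau_j$ respects the filtration, and $\gr\varphi_j$ is the projector of $U(\fn)$ onto the weights in which $\alpha_j$ does not occur.

A map from the weight $\gamma$ part of $U(\fn)^{\otimes q}$ to $L_\eta$ has weight $\nu=\eta-\gamma$. In $\mu-\nu=(\mu-\eta)+\gamma$ both summands are non-negative combinations of simple roots. Therefore $\gr\tau_j$ is the projector onto the weights $\nu$ for which $\alpha_j$ does not occur in $\mu-\nu$. Thus $\gr\pi$ is the projector onto those $\nu$ for which all $\alpha_j$ with $j\in D$ occur in $\mu-\nu$.

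{\it Step 3:} Let $q<|D|$. By Step 2 and Proposition \ref{support}, $\gr\pi$ vanishes on $H^q(\gr C^\bullet)$. So if $c\in C^q_d$ is a cocycle, $\pi c$ is cohomologous to a cocycle in $C^q_{d-1}$. Hence $\pi^{d+1}c$ is a coboundary.\hfill$\Box$

\section{$\cV$ is free for $p$-small weights}
\label{free}

\begin{pro}\label{conefree} $\cM$ has a homogeneous basis over $R[S_1,\ldots,S_r]$.
\end{pro}

{\sc Proof:} {\it Step 1:} The space $\overline\cM_\lambda=\cM_\lambda\otimes_R\overline k$ is given by (\ref{induced}) with $L$ in place of $V$, so it is induced from $\varphi_\lambda(\fN)$. By Shapiro's lemma, sending a cocycle $c$ to
$$(n_1,\ldots,n_q)\mapsto c(\varphi_\lambda(n_1),\ldots,\varphi_\lambda(n_q))(1)$$
defines an isomorphism $H^q(\fN,\overline\cM_\lambda)\cong H^q(\fN,L)$. Since $S_jf=\xi_j\circ f$ and $\varphi_{\lambda+\omega_j}=\varphi_\lambda\varphi_j$, these isomorphisms turn $S_j$ into $\tau_j$.

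{\it Step 2:} Fix $\lambda\in P_+$ and put $D=\{j\,|\,\langle\alpha_j,\lambda\rangle>0\}$. Let $\cK^\bullet$ be the part of degree $\lambda$ of the Koszul complex of $S_1,\ldots,S_r$ on $\overline\cM=\cM\otimes_R\overline k$, indexed as
$$\cK^a=\bigoplus_{E\subset D,\ |E|=|D|-a}\overline\cM_{\lambda-\sum_{j\in E}\omega_j}\quad\quad(0\le a\le|D|).$$
Its cohomology $H^{|D|-i}(\cK^\bullet)$ is the degree $\lambda$ part of ${\rm Tor}_i^{\overline k[S_1,\ldots,S_r]}(\overline k,\overline\cM)$. We claim that $H^a(\cK^\bullet)=0$ for $a<|D|$.

By Step 1, applying $H^q(\fN,-)$ to the terms of $\cK^\bullet$ yields the Koszul complex of $(\tau_j)_{j\in D}$ on $H^q(\fN,L)$. Each $\tau_j$ with $j\in D$ acts as zero on the cohomology of this complex, so $\pi=\prod_{j\in D}(1-\tau_j)$ acts as the identity. For $q<|D|$ it is also locally nilpotent, by Proposition \ref{nilp}, so the complex is acyclic. The spectral sequence
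$$E_1^{a,q}=H^q(\fN,\cK^a)\Longrightarrow{\mathbb H}^{a+q}(\fN,\cK^\bullet)$$
now shows that the hypercohomology vanishes in degrees less than $|D|$. On the other hand, if $a$ is minimal with $H^a(\cK^\bullet)\ne0$, then ${\mathbb H}^a(\fN,\cK^\bullet)=H^a(\cK^\bullet)^\fN$. This is non-zero because $\fN$ is a pro-$p$-group. The claim follows.

{\it Step 3:} By Step 2, ${\rm Tor}_1^{k[S_1,\ldots,S_r]}(k,\cM\otimes_Rk)=0$. By the graded Nakayama lemma, $\cM\otimes_Rk$ has a homogeneous basis over $k[S_1,\ldots,S_r]$. Lifting it, we get a graded map from a free $R[S_1,\ldots,S_r]$-module to $\cM$. In each degree this is a map of finite free $R$-modules which becomes bijective over $k$. As $R$ is local, it is bijective.\hfill$\Box$\\

{\sc Proof of Theorem \ref{main}:} By Propositions \ref{reduce} and \ref{conefree}, $\cV$ is free over $R[T_1,\ldots,T_r]$. Hence its base change $M_\chi(V)$ is free over $B$. Moreover, (\ref{kos}) is a direct sum of copies of the augmented Koszul complex of the sequence $T_j-\chi(T_j)$ on the polynomial ring $B[T_1,\ldots,T_r]$, which is a resolution of $B$. It is $G$-equivariant because the $T_j$ commute with $G$.\hfill$\Box$\\

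{\it Remark:} Condition (\ref{small}) was used only in Lemma \ref{bound}. Some condition is needed for Proposition \ref{conefree}: according to \cite{gk}, remark (5a), the complex $\cK^\bullet$ for $\lambda=\sum_j\omega_j$ has cohomology below its top degree when $G={\rm PGL}_4({\mathbb Q}_2)$ and $V$ is trivial.

\end{document}
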